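\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Lop}{\mathcal L}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\U}{\mathrm U_\tau}
\newcommand{\e}{\mathrm e}
\newcommand{\Hs}{\mathscr H_\tau}
\newcommand{\J}{\mathscr J}
\newcommand{\V}{\mathscr V}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\br}[1]{\langle #1\rangle}
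\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Dom}{Dom}

\title[Decay rates for arbitrary kinetic energies]{Which energies make kinetic Fokker--Planck equations decay, and how fast?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider kinetic Fokker--Planck equations with a Hamiltonian $\phi(x)+\psi(v)$. For a large class of confining potentials, exponential decay in $\rL^2$ holds if and only if $\e^{-\psi}$ satisfies a Poincar\'e inequality. The rate is explicit, and involves neither the dimension nor any derivative of $\psi$. For convex $\phi$ and a suitable friction, it is at least one sixth of the geometric mean of the two Poincar\'e constants. For heavy tails, we find the optimal decay for the standard benchmark energies in dimension at least two. For Maxwellian velocities, we prove exponential decay under a condition on the radial derivative of $\phi$ only, in a regime where Poincar\'e--Lions inequalities may fail.
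\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the decay estimates obtained by Brigati and Stoltz~\cite{BS} for kinetic Fokker--Planck equations with general energies. We remove three of the five assumptions of their main theorem, show that the remaining assumption on the kinetic energy is necessary, and obtain a rate which does not deteriorate with the dimension.

The equations at hand govern the law of Langevin dynamics. Non-quadratic kinetic energies occur in relativistic models, and are a design parameter of sampling algorithms~\cite{ST}. One would therefore like to know which features of the kinetic energy set the speed of convergence.

\subsubsection*{Main convergence result}
Positions $x$ belong to $\X$, which is $\R^d$ or a flat $d$-dimensional torus, and momenta $v$ belong to $\R^d$. Throughout, $\phi$ and $\psi$ are smooth functions such that
\[
\mu(dx)=\e^{-\phi(x)}\,dx,\qquad \gamma(dv)=\e^{-\psi(v)}\,dv,\qquad \Theta=\mu\otimes\gamma
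\]
are probability measures. We write $\br{\cdot,\cdot}$ and $\|\cdot\|$ for the scalar product and the norm of $\rL^2(\Theta)$, a star for adjoints in this space, and $\rL^2_0$ for functions with zero mean. Given a friction $\xi>0$, the density with respect to $\Theta$ evolves according to
\begin{equation}\label{eq}
\partial_t h+Th=-\xi\,\nabla_v^\star\nabla_v h,\qquad h(0)=h_0,\qquad T=\nabla\psi\cdot\nabla_x-\nabla\phi\cdot\nabla_v .
\end{equation}
Let $c_\phi,c_\psi\geq0$ be the largest constants such that
\[
c_\phi\Var_\mu(z)\leq\|\nabla z\|^2\quad\text{on }\rH^1(\mu),\qquad
c_\psi\Var_\gamma(y)\leq\|\nabla y\|^2\quad\text{on }\rH^1(\gamma).
\]
The following is a special case of Theorem~\ref{thm:main}.

\begin{theorem}[Convex potentials]\label{thm:intro}
Let $\phi$ be convex and $c_\phi,c_\psi>0$. With no other assumption on $\psi$, for all $\xi>0$ and $h_0\in\rL^2_0(\Theta)$,
\[
\forall t\geq0,\qquad \|h(t)\|\leq\sqrt3\,\e^{-\lambda t}\|h_0\|,\qquad \lambda=\frac23\left(\frac{\xi}{c_\phi}+\frac{4}{\xi c_\psi}\right)^{-1}.
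\]
In particular $\lambda=\sqrt{c_\phi c_\psi}/6$ when $\xi=2\sqrt{c_\phi/c_\psi}$.
\end{theorem}

\subsubsection*{Relationship to other works}
Hypocoercive estimates were developed in $\rH^1$ in~\cite{Vil}, with modified $\rL^2$ norms in~\cite{Her,DMS}, and with space-time Poincar\'e inequalities in~\cite{AAMN}. For \emph{quadratic} $\psi$ and convex $\phi$, Cao, Lu and Wang~\cite{CLW} found a dimension-free rate of order $\sqrt{c_\phi}$, which is optimal~\cite{EL}. This result was put in an abstract form in~\cite{BLW}, given short proofs in~\cite{FLL,EL26}, and extended to the entropy in~\cite{Lu}.

For \emph{general} $\psi$, the closest result is \cite[Theorem~4]{BS}; see also the resolvent bounds of~\cite{BFLS}. It assumes a Poincar\'e--Lions inequality for $\mu$, integrability conditions including $\nabla\psi\in\rL^4(\gamma)$ and $\nabla^2\psi\in\rL^2(\gamma)$, H\"ormander's bracket condition, the bound
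\begin{equation}\label{Lphi}
\forall z\in\rH^1(\mu),\qquad \|z\nabla\phi\|\leq L_\phi\|z\|_{\rH^1(\mu)},
\end{equation}
and $c_\psi>0$. The rate depends on $L_\phi$ and on moments of $\nabla\psi$ and $\nabla^2\psi$. The constant in the underlying averaging lemma is shown to be independent of $d$ only for $\psi=\sum_iq(v_i)$ with $\int q^{(4)}\e^{-q}=0$, and the rate is of order $c_\phi$ as $c_\phi\to0$.

Heavy tails were studied in~\cite{GW,BDZ,Die,BS,BSWW}. The best rates we know of for bounded data, when both measures are heavy-tailed, are those of Brigati, Stoltz, Wang and Wang~\cite[Table~1]{BSWW}. In these rates the losses due to the two tails accumulate. For lower bounds in subgeometric settings, see~\cite{BM,GRW}.

As for the potential, the $\rL^2$ theories above use a bound on $\nabla^2\phi$, or an elliptic estimate or Lions inequality in its place. The results of~\cite{BGH,CHSG} on singular potentials also use a Hessian bound. First-order conditions on $\phi$ are known to suffice in weighted supremum norms, by the Lyapunov argument of Wu~\cite{Wu}.

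\subsubsection*{Contributions of this work}
To our knowledge, the following results are new.
\begin{enumerate}
\item The exponential decay of \cite[Theorem~4]{BS} holds under the Lions inequality and $c_\psi>0$ alone (Theorem~\ref{thm:lions}). Under an integrated Hessian bound, we get a closed formula for the rate, which extends the optimal scaling of~\cite{CLW} to arbitrary kinetic energies (Theorem~\ref{thm:main}).
\item Both Poincar\'e inequalities are necessary for exponential decay, whatever $\phi$ and $\psi$ are (Theorem~\ref{thm:nec}). They are not sufficient in general (Proposition~\ref{prop:ex}).
\item For Maxwellian velocities, among others, exponential decay holds as soon as the radial derivative of $\phi$ is bounded below by a positive constant near infinity (Theorem~\ref{thm:radial}). This covers potentials for which the Lions inequality is false.
\item For heavy tails, only the heavier of the two tails matters (Theorem~\ref{thm:weak}). This improves the four doubly heavy-tailed entries of \cite[Table~1]{BSWW}, and the new rates are optimal for $d\geq2$ (Corollary~\ref{cor:table}). We also settle a question of~\cite{BS} on the large friction scaling (Corollary~\ref{cor:friction}).
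\end{enumerate}
The proofs rest on the following points.
\begin{itemize}
\item We test the equation against the \emph{momentum} $v$, whereas \cite{BS,BSWW} use the \emph{velocity} $\nabla\psi$. In the resulting identity, the force $\nabla\phi$ acts on the spatial density only, and no derivative of $\psi$ is left. This is the main new ingredient.
\item We insert this identity in a corrector of the type introduced in~\cite{Her,DMS}, with the adjustable shift used by Fan, Li and Lu~\cite{FLL}. For quadratic $\psi$ our corrector is theirs.
\item When no elliptic estimate is available, we test $h^2$ against a bounded multiplier of Morawetz type, related to the cross term in the Lyapunov function of~\cite{Wu}.
\end{itemize}

\subsubsection*{Extensions and perspectives}
Unlike~\cite{BS}, we do not treat periodic momenta, for which $v$ is not an admissible test function. The constant in Theorem~\ref{thm:radial} depends on the dimension. We do not characterise all the potentials leading to exponential decay, and we do not determine the optimal rate for $d=1$ when the tail in $v$ is the heavier one.

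\subsubsection*{Outline of the paper}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} constructs the solutions and derives the moment identities. Exponential decay is proved in Sections~\ref{sec:exp} and~\ref{sec:radial}, and slower decay in Section~\ref{sec:weak}. Section~\ref{sec:lower} contains the lower bounds and the examples.

\section{Main results}\label{sec:main}

Solutions of \eqref{eq} are given by a contraction semigroup $h(t)=P_th_0$, whose generator $\A$ is defined in Section~\ref{sec:prelim}. We set $\br{y}=(1+|y|^2)^{1/2}$ and
\[
\Pi h=\int_{\R^d}h\,d\gamma,\qquad \Lop=\nabla_x^\star\nabla_x,\qquad \Hs(t)=\int_t^{t+\tau}\|h(s)\|^2\,ds .
\]
Matrices carry the Hilbert--Schmidt norm. We denote by $\sigma^2\in(0,\infty]$ the supremum of $\Var_\gamma(e\cdot v)$ over unit vectors $e$. The Poincar\'e inequality for truncations of linear functions gives
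\begin{equation}\label{sigma}
\sigma^2\leq 1/c_\psi .
\end{equation}

\subsection{Structural assumptions}
We consider three \emph{alternative} assumptions on the potential. The first is \cite[Assumption~1]{BS}. Let $\U$ be the uniform probability measure on $[0,\tau]$, and let $\rH^{-1}(\U\otimes\mu)$ be the dual of the space of functions in $\rH^1(\U\otimes\mu)$ which vanish at $t=0$ and $t=\tau$.

\begin{assumption}\label{A}
For a given $\tau>0$, there is a constant $C^{\rm Lions}_\tau$ such that
\[
\forall g\in\rL^2(\U\otimes\mu),\qquad \Var_{\U\otimes\mu}(g)\leq C^{\rm Lions}_\tau\|\nabla_{t,x}g\|^2_{\rH^{-1}(\U\otimes\mu)} .
\]
\end{assumption}

\begin{assumption}\label{B}
There are $R\geq1$ and $K\geq0$ such that
\[
\forall u\in C_c^\infty(\X),\qquad \|\nabla^2u\|^2\leq R\|\Lop u\|^2+K\|\nabla u\|^2 .
\]
\end{assumption}

Convex potentials satisfy Assumption~\ref{B} with $R=1$ and $K=0$. It also holds for Lipschitz perturbations of semiconvex potentials and under the usual growth conditions on $\nabla^2\phi$, and it tensorises without loss; see Appendix~\ref{app}.

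\begin{assumption}\label{C}
$\X=\R^d$ and $\displaystyle\liminf_{|x|\to\infty}\frac{x}{|x|}\cdot\nabla\phi(x)>0$.
\end{assumption}

\subsection{An averaging lemma}
The next estimate replaces \cite[Lemma~3]{BS} for solutions of \eqref{eq}. It requires nothing of $\phi$, and only a second moment of $\gamma$.

\begin{lemma}\label{lem:avg}
If $\sigma<\infty$ and $h_0\in\Dom(\A)$, then for all $\tau>0$,
\[
\|\nabla_{t,x}\Pi h\|^2_{\rH^{-1}(\U\otimes\mu)}\leq\sigma^2\|h-\Pi h\|^2_{\rL^2(\U\otimes\Theta)}+(1+\sigma^2+\xi^2)\|\nabla_vh\|^2_{\rL^2(\U\otimes\Theta)} .
\]
\end{lemma}

\subsection{Exponential convergence rates}
Following~\cite{BS}, we look for $\lambda_\tau>0$ such that
\begin{equation}\label{decay}
\forall h_0\in\rL^2_0(\Theta),\quad\forall t\geq0,\qquad \Hs(t)\leq\e^{-2\lambda_\tau t}\Hs(0).
\end{equation}
Since $\|h(t)\|$ is nonincreasing, \eqref{decay} implies $\|h(t)\|\leq\e^{-\lambda_\tau(t-\tau)}\|h_0\|$.

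\begin{theorem}\label{thm:lions}
If Assumption~\ref{A} holds and $c_\psi>0$, then \eqref{decay} holds with
\[
\lambda_\tau=\xi\left[\frac1{c_\psi}+C_\tau^{\rm Lions}\left(1+\sigma^2+\frac{\sigma^2}{c_\psi}+\xi^2\right)\right]^{-1}.
\]
\end{theorem}

Our main result does not go through the Lions constant, and has the right scaling.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{B} holds and that $c_\phi,c_\psi>0$. Set
\[
t_\star=\frac{\xi}{c_\phi}+\frac1\xi\left[\frac3{c_\psi}+\sigma^2\left(R+\frac K{c_\phi}\right)\right].
\]
Then, for all $h_0\in\rL^2_0(\Theta)$ and $t\geq0$,
\begin{equation}\label{pointwise}
\|h(t)\|^2\leq3\exp\left(-\frac{4t}{3t_\star}\right)\|h_0\|^2 .
\end{equation}
Moreover, \eqref{decay} holds for every $\tau>0$ with
\[
\frac1{\lambda_\tau}=2t_\star+\frac\tau\pi+\frac{8\pi^2\sigma^2}{\xi c_\phi c_\psi\tau^2}.
\]
\end{theorem}

Second derivatives of $\phi$ can be dispensed with if there is $M$ such that
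\begin{equation}\label{M}
\forall y\in\rH^1(\gamma),\qquad \|\br{v}y\|\leq M\|y\|_{\rH^1(\gamma)} .
\end{equation}
This is the case for $\psi(v)=|v|^2/2+\text{const}$, by the computation leading to \eqref{hardy}.

\begin{theorem}\label{thm:radial}
Suppose that Assumption~\ref{C} and \eqref{M} hold, and that $c_\psi>0$. For every $\tau>0$ there is $c_\tau>0$, independent of $\xi$, such that \eqref{decay} holds with $\lambda_\tau=c_\tau\,\xi/(1+\xi^2)$.
\end{theorem}

\subsection{Necessary conditions}
Define the relaxation time
\[
\trel=\inf\left\{t\geq0\ :\ \|P_th_0\|\leq\tfrac12\|h_0\|\ \text{ for all }h_0\in\rL^2_0(\Theta)\right\}.
\]
It is finite if and only if the norm of $P_t$ on $\rL^2_0(\Theta)$ decays exponentially. Note that \eqref{pointwise} gives $\trel\leq2t_\star$.

\begin{theorem}\label{thm:nec}
For arbitrary $\phi$ and $\psi$, if $\trel<\infty$ then $c_\phi>0$ and $c_\psi>0$. Moreover,
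\[
\trel\geq\frac{\xi}{2c_\phi},\qquad\text{and}\qquad \trel\geq\frac{\Var_\gamma(\psi)}{2\xi\|\nabla\psi\|^2}\quad\text{if }\nabla\psi\in\rL^2(\gamma).
\]
\end{theorem}

Under Assumption~\ref{A} or~\ref{B}, exponential decay is therefore \emph{equivalent} to $c_\phi c_\psi>0$. The next examples show that neither assumption is necessary, and that some condition on $\phi$ beyond a Poincar\'e inequality is needed.

\begin{proposition}\label{prop:ex}
Let $\X=\R$ and let $\gamma$ be the standard Gaussian measure.
\begin{enumerate}
\item[(a)] There is a potential satisfying Assumption~\ref{C} for which Assumption~\ref{A} fails for every $\tau$, and Assumption~\ref{B} fails as well.
\item[(b)] There is a potential with $c_\phi>0$ and $\inf_x(\phi(x)-|x|)>-\infty$ such that $P_t$ has norm $1$ on $\rL^2_0(\Theta)$ for all $t,\xi>0$.
\end{enumerate}
\end{proposition}

\subsection{Algebraic and stretched exponential convergence rates}
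We now replace the Poincar\'e inequalities by their weak forms~\cite{RW}: for all $s,r>0$ and all bounded $z\in\rH^1(\mu)$, $y\in\rH^1(\gamma)$,
\begin{equation}\label{WPI}
\Var_\mu(z)\leq s\|\nabla z\|^2+\beta_\mu(s)\osc(z)^2,\qquad
\Var_\gamma(y)\leq r\|\nabla y\|^2+\beta_\gamma(r)\osc(y)^2,
\end{equation}
where $\osc=\operatorname{ess\,sup}-\operatorname{ess\,inf}$ and $\beta_\mu,\beta_\gamma\geq0$.

\begin{theorem}\label{thm:weak}
Suppose that Assumption~\ref{B} and \eqref{WPI} hold, and that either $\sigma<\infty$ or \eqref{Lphi} holds. There is $C$, independent of $\xi$, such that for all bounded $h_0\in\rL^2_0(\Theta)$ and all $t\geq0$, $s\geq1$, $r>0$,
\begin{equation}\label{weak}
\|h(t)\|^2\leq3\exp\left(-\frac{\xi t}{C\left(r+(1+\xi^2)s\right)}\right)\|h_0\|^2+C\big(\beta_\mu(s)+\beta_\gamma(r)\big)\osc(h_0)^2 .
\end{equation}
If $\sigma<\infty$, then $C$ depends on $\sigma$, $R$ and $K$ only.
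\end{theorem}

The gain is that $r$ and $s$ are added in \eqref{weak}, whereas chaining the two inequalities \eqref{WPI} multiplies them. To state the consequences, let
\[
\V(t)=\sup\left\{\Var_\Theta(P_th_0)\ :\ 0\leq h_0\leq1\right\}.
\]
With each benchmark energy $U$ on $\R^d$, understood up to its normalising constant, we associate a profile:
\[
\omega_U(t)=\begin{cases}
\e^{-t}&\text{if }U(y)=\br{y}^\alpha,\ \alpha\geq1,\\
\exp\left(-t^{\alpha/(2-\alpha)}\right)&\text{if }U(y)=\br{y}^\alpha,\ 0<\alpha<1,\\
t^{-p/2}&\text{if }U(y)=(d+p)\log\br{y},\ p>0 .
\end{cases}
\]

\begin{corollary}\label{cor:table}
Let $\phi,\psi$ be benchmark energies, $\omega=\max(\omega_\phi,\omega_\psi)$ and $\xi>0$. There is $C$ such that $\V(t)\leq\omega(t/C)$ for large $t$. If $d\geq2$ and at least one of the energies is of the second or third type, then also $\V(t)\geq\omega(Ct)$ for large $t$.
\end{corollary}

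For $\alpha,\delta\in(0,1)$, $m=\min(\alpha,\delta)$ and arbitrarily small $\epsilon>0$, the bounds on $\V(t)$ compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cc|cc}
$\phi$&$\psi$&\cite[Table~1]{BSWW}&Corollary~\ref{cor:table}\\\hline
$\br{x}^\alpha$&$\br{v}^\delta$&$\exp(-ct^{\alpha\delta/(2\alpha+2\delta-3\alpha\delta)})$&$\exp(-ct^{m/(2-m)})$\\
$\br{x}^\alpha$&$(d+q)\log\br{v}$&$t^{-q/2+\epsilon}$&$t^{-q/2}$\\
$(d+p)\log\br{x}$&$\br{v}^\delta$&$t^{-p/2+\epsilon}$&$t^{-p/2}$\\
$(d+p)\log\br{x}$&$(d+q)\log\br{v}$&$t^{-pq/(4+2p+2q)}$&$t^{-\min(p,q)/2}$
\end{tabular}
\end{center}

\begin{corollary}\label{cor:friction}
In the setting of Theorem~\ref{thm:weak}, suppose that $c_\phi>0$ and $\beta_\gamma(r)\leq C_0r^{-\nu}$ for some $C_0,\nu>0$. Then there is $C$ such that
\[
\forall\xi>0,\quad\forall t\geq0,\qquad \V(t)\leq C\left(1+\frac{t}{\xi+\xi^{-1}}\right)^{-\nu}.
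\]
\end{corollary}

\subsection{Conclusions}
\subsubsection{Scaling with respect to the dimension}
By \eqref{sigma}, the time $t_\star$ is bounded in terms of $\xi,c_\phi,c_\psi,R,K$. The rate is thus uniform in $d$ whenever these constants are, whether or not $\psi$ is separable. In particular, the condition $\int q^{(4)}\e^{-q}=0$ of~\cite{BS} is not needed, and the factor $\sqrt d$ found there disappears for separable potentials, by Proposition~\ref{prop:B}(d).

\subsubsection{Scaling with respect to the friction}
Let $\phi$ be convex and $\psi=\sum_iq(v_i)$, where $\e^{-q}$ satisfies a Poincar\'e inequality and $q'\in\rL^2(\e^{-q})$. Theorems~\ref{thm:main} and~\ref{thm:nec} give
\[
C_q^{-1}\left(\frac\xi{c_\phi}+\frac1\xi\right)\leq\trel\leq C_q\left(\frac\xi{c_\phi}+\frac1\xi\right),
\]
where $C_q$ depends on $q$ only. The estimate is then sharp simultaneously in $d$, $\phi$ and $\xi$.

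The weighted Poincar\'e inequality of \cite[Theorem~6]{BS}, with a weight having a moment of order $\nu$, implies $\beta_\gamma(r)\leq C_0r^{-\nu}$ by \eqref{beta} below. That theorem gives decay on the time scale $\xi^{1+1/\nu}$ for large $\xi$, and the optimality of this scale was left open. Corollary~\ref{cor:friction} gives the scale $\xi$. This cannot be improved, by \eqref{slow} applied to a bounded function of $x$.

\section{Notation and preliminary results}\label{sec:prelim}

Fix a smooth $\theta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Set $\theta_m(v)=\theta(|v|/m)$ and $\chi_n(x)=\theta(|x|/n)$, with $\chi_n=1$ if $\X$ is a torus. We abbreviate
\[
D=\|\nabla_vh\|,\qquad N=\|h-\Pi h\|,\qquad\text{so that}\qquad c_\psi N^2\leq D^2 .
\]

\subsection{Construction of the solutions}
We assume neither hypoellipticity nor growth conditions, so we first justify the computations to come. Let $\mathcal W$ be the Hilbert space of all $h\in\rL^2(\Theta)$ with $\nabla_vh\in\rL^2(\Theta)$. Define, in the sense of distributions,
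\[
\A h=-Th-\xi\nabla_v^\star\nabla_vh,\qquad \Dom(\A)=\{h\in\mathcal W:\ \A h\in\rL^2(\Theta)\}.
\]
The operator $T=\nabla_v^\star\nabla_x-\nabla_x^\star\nabla_v$ is antisymmetric. Hence, for $h\in\Dom(\A)$ and $w\in C_c^\infty$,
\begin{equation}\label{W}
\br{\A h,w}=\br{h,Tw}-\xi\br{\nabla_vh,\nabla_vw}=\br{\nabla_vh,\nabla_xw-\xi\nabla_vw}-\br{h,\nabla_x^\star\nabla_vw}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $h\in\Dom(\A)$ and let $F\in C^2(\R)$ with $F''$ bounded. For $w\in C_c^\infty(\X\times\R^d)$,
\begin{equation}\label{chain}
\begin{aligned}
\int wF'(h)\A h\,d\Theta={}&\int F'(h)\nabla_vh\cdot(\nabla_xw-\xi\nabla_vw)\,d\Theta\\
&-\int F(h)\,\nabla_x^\star\nabla_vw\,d\Theta-\xi\int wF''(h)|\nabla_vh|^2\,d\Theta .
\end{aligned}
\end{equation}
The identity extends to smooth $w$ vanishing for $x$ outside a compact set, provided that the functions $w,\nabla_xw,\nabla_vw,\nabla_x\nabla_vw$ are
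\begin{enumerate}
\item[(i)] bounded; or
\item[(ii)] $O(\br{v})$, with $F(h)=h$ and $\sigma<\infty$; or
\item[(iii)] $O(\br{v})$, with $F(h)=h^2$, $w$ bounded and $\br{v}h\in\rL^2(\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth $h$, integrate $\A F(h)=F'(h)\A h+\xi F''(h)|\nabla_vh|^2$ against $w$ as in \eqref{W}. In general, let $h_\epsilon$ be a mollification of $h$. The operator $\A$ is the sum of $\xi\Delta_v$ and a smooth vector field. By Friedrichs' lemma, the commutator of such a field with the mollification tends to zero strongly on $\rL^2_{\rm loc}$. Thus $(h_\epsilon,\nabla_vh_\epsilon,\A h_\epsilon)\to(h,\nabla_vh,\A h)$ in $\rL^2_{\rm loc}$, and \eqref{chain} passes to the limit along a subsequence converging almost everywhere.

For the extensions, apply \eqref{chain} to $w\theta_m$ and let $m\to\infty$. No derivative of $\psi$ appears in \eqref{chain}, and $\nabla\phi$ is bounded on the support of $w$, so dominated convergence applies in each case.
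\end{proof}

Taking $w=\chi_n$ and letting $n\to\infty$ gives
\begin{equation}\label{entropy}
\int F'(h)\A h\,d\Theta=-\xi\int F''(h)|\nabla_vh|^2\,d\Theta .
\end{equation}
In particular $\A$ is dissipative. The bilinear form $\br{h,w}-\br{h,Tw}+\xi\br{\nabla_vh,\nabla_vw}$ is continuous in $h\in\mathcal W$ for each $w\in C_c^\infty$, and is at least $\min(1,\xi)\|w\|_{\mathcal W}^2$ when $h=w$. These are the hypotheses of J.-L.~Lions' version of the Lax--Milgram theorem \cite[Chapter~III]{Lions}, which shows that $1-\A$ is onto. By the Lumer--Phillips theorem, $\A$ generates a contraction semigroup $(P_t)$. Any solution of \eqref{eq} with $h\in\rL^\infty(\R_+;\rL^2(\Theta))$ and $\nabla_vh\in\rL^2(\R_+;\rL^2(\Theta))$ equals $P_th_0$, since its Laplace transform lies in $\Dom(\A)$ and solves the resolvent equation.

If $h_0\in\Dom(\A)$, then $h\in C^1(\R_+;\rL^2(\Theta))\cap C(\R_+;\Dom(\A))$. By \eqref{entropy}, the mean is conserved,
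\begin{equation}\label{energy}
\frac{d}{dt}\|h\|^2=-2\xi D^2,
\end{equation}
and $\int F(h)\,d\Theta$ is nonincreasing for convex $F$ as above. The last property extends by density to all $h_0\in\rL^2(\Theta)$. Choosing $F\geq0$ which vanishes exactly on $[a,b]$ shows that $P_t$ preserves the bounds $a\leq h\leq b$.

Every $h_0\in\rL^2(\Theta)$ is the limit of $\epsilon^{-1}\int_0^\epsilon P_th_0\,dt\in\Dom(\A)$, which has the same mean and satisfies the same bounds. \emph{We therefore assume $h_0\in\Dom(\A)$ whenever we differentiate in time.}

We record two consequences of \eqref{energy}. First, by translation in time and Gronwall's lemma, \eqref{decay} follows once we know that, for all $h_0\in\Dom(\A)\cap\rL^2_0(\Theta)$,
\begin{equation}\label{flow}
\int_0^\tau\|h\|^2\,dt\leq\frac{\xi}{\lambda_\tau}\int_0^\tau D^2\,dt .
\end{equation}
Second, let $\eta(t)=\sin^2(\pi t/\tau)$. Since $1-2\eta=\cos(2\pi t/\tau)$, an integration by parts gives
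\begin{equation}\label{eta}
\int_0^\tau\|h\|^2\,dt\leq2\int_0^\tau\eta\|h\|^2\,dt+\frac{\xi\tau}{\pi}\int_0^\tau D^2\,dt .
\end{equation}

\subsection{Balance of mass and momentum}
When $\sigma<\infty$, we write $\tilde v=v-\int v\,d\gamma$.

\begin{lemma}\label{lem:mom}
Let $h\in\Dom(\A)$. For $z\in\rH^1(\mu)$,
\begin{equation}\label{mass}
\br{\A h,z}=\br{\nabla_vh,\nabla z}.
\end{equation}
If $\sigma<\infty$, then $\|\Pi(\tilde vh)\|\leq\sigma N$ and, for $Z\in C_c^\infty(\X)^d$,
\begin{equation}\label{momentum}
\left|\br{\A h,\tilde v\cdot Z}+\br{\Pi h,\nabla_x^\star Z}\right|\leq D\left(\sigma^2\|\nabla Z\|^2+\xi^2\|Z\|^2\right)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:chain} with $F(h)=h$. The choice $w=z\in C_c^\infty(\X)$ gives \eqref{mass}, and such functions are dense in $\rH^1(\mu)$. For $w=\tilde v\cdot Z$, the gradient $\nabla_vw=Z$ does not depend on $v$. Hence
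\[
\br{\A h,\tilde v\cdot Z}+\br{\Pi h,\nabla_x^\star Z}=\br{\nabla_vh,\nabla_x(\tilde v\cdot Z)-\xi Z}.
\]
The fields $\nabla_x(\tilde v\cdot Z)$ and $Z$ are orthogonal because $\tilde v$ is centred, and $\|\tilde v\cdot\partial_{x_i}Z\|\leq\sigma\|\partial_{x_i}Z\|$ for each $i$. This proves \eqref{momentum}. Finally, for almost every $x$ and every unit vector $e$,
\[
|e\cdot\Pi(\tilde vh)|=\left|\int e\cdot\tilde v\,(h-\Pi h)\,d\gamma\right|\leq\sigma\|h-\Pi h\|_{\rL^2(\gamma)} .\qedhere
\]
\end{proof}

\subsection{The corrector}\label{sec:corr}
Suppose that Assumption~\ref{B} holds. The space $C_c^\infty(\X)$ is a core for the self-adjoint operator $\Lop$ \cite[Section~3.2]{BGL}. Assumption~\ref{B} therefore extends to $u\in\Dom(\Lop)$, and \eqref{momentum} extends to $Z=\nabla u$.

Let $\rho\in C^1(\R_+;\rL^2(\mu))$ and $j\in C^1(\R_+;\rL^2(\mu)^d)$. We allow two choices of parameters: either $\varepsilon=1/s>0$; or $\varepsilon=0$ and $s=1/c_\phi<\infty$, in which case $\rho$ has zero mean and $\Lop$ is inverted on $\rL^2_0(\mu)$. Define
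\[
u=(\Lop+\varepsilon)^{-1}\rho,\qquad \J=\br{j,\nabla u},\qquad Q=\br{\rho,\Lop u}=\|\Lop u\|^2+\varepsilon\|\nabla u\|^2 .
\]
In both cases,
\begin{equation}\label{ubounds}
Q\leq\|\rho\|^2,\qquad\|\nabla u\|^2\leq sQ,\qquad\|\nabla^2u\|^2\leq(R+Ks)Q .
\end{equation}
Let $z\in\rH^1(\mu)\cap\rL^2_0(\mu)$ solve $\br{\nabla z,\nabla y}+\varepsilon\br{z,y}=\br{j,\nabla y}$ for all $y\in\rH^1(\mu)$. The choices $y=z$ and $y=\partial_tu$ give respectively
\begin{equation}\label{zbound}
\|\nabla z\|^2+\varepsilon\|z\|^2\leq\|j\|^2
\end{equation}
and $\br{j,\nabla\partial_tu}=\br{\partial_t\rho,z}$. Consequently,
\begin{equation}\label{Jprime}
\J'=-Q+\big[\br{\partial_tj,\nabla u}+\br{\rho,\Lop u}\big]+\br{\partial_t\rho,z}.
\end{equation}

\section{Exponential decay rates for arbitrary kinetic energies}\label{sec:exp}

In this section $\rho=\Pi h$ and $j=\Pi(\tilde vh)$.

\subsection{Proof of Lemma~\ref{lem:avg} and Theorem~\ref{thm:lions}}
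Let $(Z_0,Z)\in C_c^\infty((0,\tau)\times\X)^{1+d}$; such fields are dense in the space of test functions defining $\rH^{-1}(\U\otimes\mu)$. The derivative of $\br{h,Z_0+\tilde v\cdot Z}$ has zero integral on $[0,\tau]$. Hence
\[
\int_0^\tau\br{\rho,-\partial_tZ_0+\nabla_x^\star Z}\,dt=\int_0^\tau\Big(\br{j,\partial_tZ}+\br{\A h,Z_0}+\br{\A h,\tilde v\cdot Z}+\br{\rho,\nabla_x^\star Z}\Big)dt .
\]
By Lemma~\ref{lem:mom}, the integrand on the right is bounded in absolute value by
\[
\sigma N\|\partial_tZ\|+D\big(\|\nabla_xZ_0\|+\sigma\|\nabla_xZ\|+\xi\|Z\|\big).
\]
The Cauchy--Schwarz inequality gives Lemma~\ref{lem:avg}.

If $h$ has zero mean, write $\|h\|^2=\|\rho\|^2+N^2$. Apply Assumption~\ref{A} to $\rho$, then Lemma~\ref{lem:avg} and $N^2\leq D^2/c_\psi$. This is \eqref{flow} with the constant of Theorem~\ref{thm:lions}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
We use Section~\ref{sec:corr} with $\varepsilon=0$ and $s=1/c_\phi$, so that $Q=\|\rho\|^2$. Set
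\[
\Lambda=\sigma^2(R+Ks)+\xi^2s,\qquad\text{so that}\qquad \xi t_\star=\Lambda+3/c_\psi .
\]
By \eqref{momentum} and \eqref{ubounds}, the bracket in \eqref{Jprime} is at most $\sqrt\Lambda\,\|\rho\|D$. By \eqref{mass}, \eqref{zbound} and \eqref{sigma}, the last term is at most $D\|j\|\leq\sigma ND\leq D^2/c_\psi$. Thus
\begin{equation}\label{key}
\J'\leq-\|\rho\|^2+\sqrt\Lambda\,\|\rho\|D+\frac{D^2}{c_\psi},\qquad|\J|\leq\sigma\sqrt s\,\|\rho\|N .
\end{equation}

\subsubsection*{Pointwise decay}
Let $E=\frac{t_\star}2\|h\|^2+2\J$. By \eqref{energy}, \eqref{key} and Young's inequality,
\[
E'\leq-\left(\Lambda+\frac3{c_\psi}\right)D^2-\|\rho\|^2+\Lambda D^2+\frac{2D^2}{c_\psi}\leq-\|\rho\|^2-N^2=-\|h\|^2 .
\]
Since $R\geq1$, \eqref{sigma} gives $t_\star\geq\xi s+4\sigma^2/\xi\geq4\sigma\sqrt s$. Hence $2|\J|\leq\sigma\sqrt s\|h\|^2\leq\frac{t_\star}4\|h\|^2$, and
\[
\frac{t_\star}4\|h\|^2\leq E\leq\frac{3t_\star}4\|h\|^2 .
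\]
Gronwall's lemma yields \eqref{pointwise}.

\subsubsection*{Decay of time averages}
Multiply the first inequality in \eqref{key} by $\eta$ and integrate by parts:
\[
\int_0^\tau\eta\|\rho\|^2\,dt\leq\int_0^\tau\left(\eta'\J+\eta\sqrt\Lambda\,\|\rho\|D+\frac{D^2}{c_\psi}\right)dt .
\]
The sum of the first two terms of the integrand is at most
\[
\sqrt\eta\,\|\rho\|\left(\frac{2\pi\sigma\sqrt s}{\tau}N\left|\cos\frac{\pi t}\tau\right|+\sqrt\Lambda\,D\sin\frac{\pi t}\tau\right)
\leq\frac\eta2\|\rho\|^2+\frac12\left(\frac{4\pi^2\sigma^2s}{\tau^2}N^2+\Lambda D^2\right).
\]
We absorb $\frac\eta2\|\rho\|^2$ and use $N^2\leq D^2/c_\psi$ to get
\[
\int_0^\tau\eta\|h\|^2\,dt\leq\left(\xi t_\star+\frac{4\pi^2\sigma^2}{c_\phi c_\psi\tau^2}\right)\int_0^\tau D^2\,dt .
\]
Together with \eqref{eta}, this is \eqref{flow} with the stated value of $\lambda_\tau$.\qed

\section{Exponential decay under a first-order condition}\label{sec:radial}

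We prove Theorem~\ref{thm:radial}. Again $\rho=\Pi h$. The positive constants $c,C,C_\tau$ may change from line to line, and do not depend on $\xi$ or $h$. The first two steps do not require $h$ to have zero mean.

\subsubsection*{The multiplier}
Let $b(x)=x/\br{x}$ and
\[
w(x,v)=\arctan(v\cdot b(x))-\int\arctan(v'\cdot b(x))\,\gamma(dv'),\qquad \mathscr M(t)=\int wh(t)^2\,d\Theta .
\]
Then $|w|\leq\pi$, $\Pi w=0$ and $\nabla_vw=b/(1+(v\cdot b)^2)$. Since $|b|\leq1$ and $|\nabla b|\leq C/\br{x}$, we have $|\nabla_xw|+|\nabla_x\nabla_vw|\leq C\br{v}/\br{x}$. Assumption~\ref{C} provides $\kappa>0$ such that $b\cdot\nabla\phi\geq\kappa-C/\br{x}$ on $\R^d$. Therefore
\begin{equation}\label{sign}
\nabla_x^\star\nabla_vw=\frac{b\cdot\nabla\phi}{1+(v\cdot b)^2}-\operatorname{div}_x\nabla_vw\geq\frac{\kappa}{\br{v}^2}-C\frac{\br{v}}{\br{x}} .
\end{equation}
The force, which may be arbitrarily large, enters only through this lower bound.

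By \eqref{M}, $\|\br{v}h\|\leq M(\|h\|+D)$. We apply Lemma~\ref{lem:chain}(iii) to $\chi_nw$, insert \eqref{sign}, and then let $n\to\infty$. The terms containing $\nabla\chi_n$ vanish in the limit, because $w$ and $\nabla_vw$ are bounded. We obtain
\[
\mathscr M'\leq-\kappa\|\br{v}^{-1}h\|^2+C(\|h\|+D)\|\br{x}^{-1}h\|+C(1+\xi)(\|h\|+D)D .
\]

\subsubsection*{Reduction to a ball}
As $h^2\geq\frac12\rho^2-(h-\rho)^2$ and $N\leq CD$, we have $\|\br{v}^{-1}h\|^2\geq c\|h\|^2-CD^2$. If $B\subset\X$ is the ball of radius $r$ centred at the origin, then
\[
\|\br{x}^{-1}h\|^2\leq\|\mathbf 1_B\rho\|^2+N^2+r^{-2}\|h\|^2 .
\]
We use Young's inequality and then fix $r$ large, independently of $\xi$. This gives
\[
\mathscr M'\leq-c\|h\|^2+C(1+\xi^2)D^2+C\|\mathbf 1_B\rho\|^2 .
\]
Since $\Pi w=0$, we also have $|\mathscr M|=|\int w(h^2-\rho^2)\,d\Theta|\leq2\pi N\|h\|$. Multiply the differential inequality by $\eta$, integrate by parts, and use $|\eta'|\leq2\pi\sqrt\eta/\tau$ and Young's inequality. In view of \eqref{eta},
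\begin{equation}\label{local}
\int_0^\tau\|h\|^2\,dt\leq C_\tau\int_0^\tau\left((1+\xi^2)D^2+\|\mathbf 1_B\rho\|^2\right)dt .
\end{equation}

\subsubsection*{Estimate in the ball}
Let $\Omega=(0,\tau)\times B$, and let $\bar\rho$ be the average of $\rho$ on $\Omega$ for $dt\otimes\mu$. By Bogovski\u\i's theorem~\cite{Bog}, a function $f\in\rL^2(\Omega)$ with zero Lebesgue mean on the bounded Lipschitz domain $\Omega$ can be written $f=-\operatorname{div}_{t,x}Y$, with $Y\in\rH^1_0(\Omega)^{1+d}$ and $\|Y\|_{\rH^1(\Omega)}\leq C_\Omega\|f\|_{\rL^2(\Omega)}$.

Take $f=(\rho-\bar\rho)\e^{-\phi}$, and extend $(Z_0,Z)=\e^\phi Y$ by zero. Then $-\partial_tZ_0+\nabla_x^\star Z=\mathbf 1_B(\rho-\bar\rho)$. As $\phi$ and $\nabla\phi$ are bounded on $B$, the norm of $(Z_0,Z)$ in $\rH^1(\U\otimes\mu)$ is at most $C_\tau\|\mathbf 1_B(\rho-\bar\rho)\|_{\rL^2(\U\otimes\mu)}$. Testing $\nabla_{t,x}\rho$ against this field and using Lemma~\ref{lem:avg}, we find
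\[
\int_0^\tau\|\mathbf 1_B(\rho-\bar\rho)\|^2\,dt\leq C_\tau\|\nabla_{t,x}\rho\|^2_{\rH^{-1}(\U\otimes\mu)}\leq C_\tau(1+\xi^2)\int_0^\tau D^2\,dt .
\]
Now apply \eqref{local} to the solution $h-\bar\rho$. If $h$ has zero mean, then $\|h\|\leq\|h-\bar\rho\|$, and we obtain \eqref{flow} with $\xi/\lambda_\tau=C_\tau(1+\xi^2)$.\qed

\section{Algebraic and stretched exponential decay rates}\label{sec:weak}

\subsection{Proof of Theorem~\ref{thm:weak}}
\subsubsection*{Choice of the moments}
We first construct $\rho$ and $j$, linear in $h$, such that for all $z\in C_c^\infty(\X)$ and $Z\in C_c^\infty(\X)^d$,
\begin{equation}\label{three}
\begin{gathered}
|\br{\partial_t\rho,z}|\leq CD\big(\|\nabla z\|+(1+\xi)\|z\|\big),\\
|\br{\partial_tj,Z}+\br{\rho,\nabla_x^\star Z}|\leq CD\big(\|\nabla Z\|+(1+\xi)\|Z\|\big),\\
\|j\|+\|h-\rho\|\leq CN,\qquad\osc(\rho)\leq C\osc(h).
\end{gathered}
\end{equation}
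If $\sigma<\infty$, Lemma~\ref{lem:mom} shows that $\rho=\Pi h$ and $j=\Pi(\tilde vh)$ are suitable, with $C=1+\sigma$.

Suppose instead that \eqref{Lphi} holds. We use a dual family of test functions, in the spirit of \cite[Lemma~3.1]{AAMN}. The functions $1,\partial_1\psi,\dots,\partial_d\psi$ are linearly independent: otherwise $\psi$ would be affine along all lines in some direction, and $\e^{-\psi}$ would not be integrable. Since $\int\partial_lg\,d\gamma=\int g\,\partial_l\psi\,d\gamma$ for $g\in C_c^\infty(\R^d)$, there are $g_0,\dots,g_d\in C_c^\infty(\R^d)$ with
\[
\int g_i\,d\gamma=\delta_{i0},\qquad\int\partial_lg_i\,d\gamma=\delta_{il},\qquad0\leq i\leq d,\quad1\leq l\leq d .
\]
Set $\rho=\Pi(g_0h)$ and $j_i=\Pi(g_ih)$ for $1\leq i\leq d$. The last line of \eqref{three} follows from $\rho-\Pi h=\Pi(g_0(h-\Pi h))$, $j_i=\Pi(g_i(h-\Pi h))$ and $\osc(\rho)\leq\|g_0\|_{\rL^1(\gamma)}\osc(h)$. With $e_{il}=\partial_lg_i-\delta_{il}g_0$, \eqref{W} gives
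\[
\br{\A h,g_iz}+\sum_{l=1}^d\delta_{il}\br{\rho,\partial_{x_l}^\star z}=\br{\nabla_vh,g_i\nabla z-\xi z\nabla g_i}-\sum_{l=1}^d\br{\Pi(e_{il}h),\partial_{x_l}^\star z}.
\]
Each $e_{il}$ has compact support and zero mean for $\gamma$. The Poincar\'e inequality on a ball containing its support gives $\|\Pi(e_{il}h)\|\leq CD$. Moreover $\|\partial_{x_l}^\star z\|\leq(1+L_\phi)\|z\|_{\rH^1(\mu)}$. The case $i=0$ is then the first line of \eqref{three}. Taking $z=Z_i$ and summing over $i\geq1$ gives the second.

\subsubsection*{The differential inequality}
We use Section~\ref{sec:corr} with $\varepsilon=1/s$. By density, \eqref{three} applies to $Z=\nabla u$ and to the function $z$ defined there. Put $a^2=(1+\xi^2)s\geq1$ and $\Phi=\osc(h_0)^2$. Since $\|\rho\|+\|j\|\leq C\|h\|$, we deduce from \eqref{ubounds}--\eqref{Jprime} that
\begin{equation}\label{Jweak}
\J'\leq-Q+CaD\|h\|,\qquad|\J|\leq C\sqrt s\,\|h\|^2 .
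\end{equation}
Let $y=u/s=(1+s\Lop)^{-1}\rho$. This resolvent is a Markov operator, so $\osc(y)^2\leq\osc(\rho)^2\leq C\Phi$. As $Q=s\|\nabla y\|^2+s^2\|\Lop y\|^2$, \eqref{WPI} gives
\[
\Var_\mu(\rho)=\Var_\mu(y)+2s\|\nabla y\|^2+s^2\|\Lop y\|^2\leq3Q+C\beta_\mu(s)\Phi .
\]
It also gives $N^2\leq rD^2+\beta_\gamma(r)\Phi$. Set $\beta=\beta_\mu(s)+\beta_\gamma(r)$. Since $h$ has zero mean,
\[
\|h\|^2\leq2\Var_\mu(\rho)+2\|h-\rho\|^2\leq6Q+CrD^2+C\beta\Phi .
\]
We bound $Q$ with \eqref{Jweak} and use Young's inequality:
\[
\|h\|^2\leq-12\J'+C_1(a^2+r)D^2+C_1\beta\Phi .
\]

\subsubsection*{Conclusion}
Let $t_1=C_2(a^2+r)/\xi$ with $C_2\geq C_1$. As $a^2/\xi\geq2s\geq2\sqrt s$, we can choose $C_2$, independently of $\xi,r,s$, so that $12|\J|\leq\frac{t_1}4\|h\|^2$. Then $E=\frac{t_1}2\|h\|^2+12\J$ lies between $\frac{t_1}4\|h\|^2$ and $\frac{3t_1}4\|h\|^2$, and $E'\leq-\|h\|^2+C_1\beta\Phi$. By Gronwall's lemma,
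\[
\|h(t)\|^2\leq3\e^{-4t/(3t_1)}\|h_0\|^2+3C_1\beta\Phi,
\]
which is \eqref{weak}.\qed

\subsection{Proof of the upper bounds in Corollaries~\ref{cor:table} and~\ref{cor:friction}}
The benchmark potentials satisfy Assumption~\ref{B} and \eqref{Lphi}, by Proposition~\ref{prop:B}(c). The benchmark probability measures $\pi=\e^{-U}dy$ satisfy
\[
\inf_{c\in\R}\int\frac{(z-c)^2}{\mathscr G}\,d\pi\leq P\int|\nabla z|^2\,d\pi
\]
for some $P$, with $\mathscr G=1$, $\mathscr G=\br{y}^{2-2\alpha}$ and $\mathscr G=\br{y}^2$ for the three types; see~\cite{CGGR} and the examples following \cite[Assumption~1]{BSWW}. The optimal $c$ lies between the essential bounds of $z$. Splitting $\int(z-c)^2d\pi$ according to whether $\mathscr G\leq s/P$ shows that $\pi$ satisfies a weak Poincar\'e inequality with
\begin{equation}\label{beta}
\beta_\pi(s)=\pi(\mathscr G>s/P).
\end{equation}
For large $s$, this is respectively zero, at most $C\exp(-cs^{\alpha/(2-2\alpha)})$, and at most $Cs^{-p/2}$. Hence $\beta_\mu+\beta_\gamma$ obeys the bound corresponding to the heavier tail.

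Take $r=s$ in \eqref{weak}. In the exponential case, fix $s$ large. In the stretched exponential case, take $s=t^{(2-2\alpha)/(2-\alpha)}$. In the algebraic case, let $\nu=p/2$ and apply \eqref{weak} between the times $t$ and $2t$ with $s=\epsilon t$. For a small fixed $\epsilon$ and $t\geq1/\epsilon$,
\[
\V(2t)\leq2^{-\nu-1}\V(t)+Ct^{-\nu}.
\]
Since $\V\leq1$, induction over dyadic intervals shows that $t^\nu\V(t)$ is bounded.

For Corollary~\ref{cor:friction}, fix $s=\max(1,1/c_\phi)$, for which one may take $\beta_\mu(s)=0$. Let $t_\xi=\xi+\xi^{-1}$ and $r=\epsilon\xi t$. If $t\geq t_\xi/\epsilon$, then $r\geq1+\xi^2$. For a small $\epsilon$ independent of $\xi$, we get in the same way
\[
\V(2t)\leq2^{-\nu-1}\V(t)+C(\xi t)^{-\nu}\leq2^{-\nu-1}\V(t)+C(t/t_\xi)^{-\nu}.
\]
The same induction, in the variable $t/t_\xi$, concludes the proof.\qed

\section{Lower bounds and examples}\label{sec:lower}

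In this section $H=\phi+\psi$.

\subsection{Proof of Theorem~\ref{thm:nec}}
As in~\cite{EL,EL26}, we look for slowly varying observables. Suppose that $g\in\rL^2_0(\Theta)$ satisfies $|\br{\A h,g}|\leq a\|\nabla_vh\|+b\|h\|$ for all $h\in\Dom(\A)$. By \eqref{energy} and density, for all $h_0\in\rL^2(\Theta)$,
\begin{equation}\label{slow}
|\br{P_th_0-h_0,g}|\leq\left(a\sqrt{\frac t{2\xi}}+bt\right)\|h_0\| .
\end{equation}
We may assume $\trel<\infty$. Taking $h_0=g$ and letting $t\downarrow\trel$ gives
\begin{equation}\label{slow2}
\frac12\|g\|\leq a\sqrt{\frac{\trel}{2\xi}}+b\,\trel .
\end{equation}

For $g=z\in\rH^1(\mu)\cap\rL^2_0(\mu)$, \eqref{mass} allows $a=\|\nabla z\|$ and $b=0$. Hence $c_\phi\geq\xi/(2\trel)$.

Next let $g=\chi_n(x)y(v)$, where $y\in\rL^2_0(\gamma)$ is smooth and constant outside a compact set. By Lemma~\ref{lem:chain}(i), we can take
\[
a=\|\nabla\chi_n\|\,\|y\|+\xi\|\nabla y\|,\qquad b=\|\chi_n\nabla\phi-\nabla\chi_n\|\,\|\nabla y\| .
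\]
Fix $n$ such that $\|\nabla\chi_n\|\sqrt{\trel/(2\xi)}\leq\frac14\|\chi_n\|$. Then \eqref{slow2} gives $\|y\|\leq C\|\nabla y\|$ with $C$ independent of $y$. By density, $c_\psi>0$.

Finally, suppose $\nabla\psi\in\rL^2(\gamma)$. Let $g=G(H)-\int G(H)\,d\Theta$, with $G$ smooth and bounded and $|G'|\leq1$. Then $Tg=0$ and $\|\nabla_vg\|\leq\|\nabla\psi\|$. Use the first equality in \eqref{W} with $w=g\chi_n\theta_m$. The transport term is
\[
\br{hg,T(\chi_n\theta_m)}=\int\theta_m\nabla_v(hg)\cdot\nabla\chi_n\,d\Theta-\int hg\,\nabla_x^\star(\chi_n\nabla\theta_m)\,d\Theta .
\]
It tends to zero as $m\to\infty$ and then $n\to\infty$, since $hg$ and $\nabla_v(hg)$ are integrable. Thus $\br{\A h,g}=-\xi\br{\nabla_vh,\nabla_vg}$, and \eqref{slow2} gives $\Var_\Theta(G(H))\leq2\xi\trel\|\nabla\psi\|^2$. Let $G$ tend to the identity. By Fatou's lemma the same bound holds for $\Var_\Theta(H)$, which is at least $\Var_\gamma(\psi)$.\qed

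\subsection{Proof of the lower bound in Corollary~\ref{cor:table}}
The next lemma is an analytic form of the Donsker--Varadhan lower bound~\cite{DV}.

\begin{lemma}\label{lem:DV}
Let $\|\zeta\|=1$ and $S=\{\zeta\neq0\}$. Suppose either that $\zeta\in C_c^\infty(\X)$ and $I=\xi^{-1}\|\nabla_x\zeta\|^2$, or that $\zeta\in C_c^\infty(\X\times\R^d)$, $T\zeta=0$ and $I=\xi\|\nabla_v\zeta\|^2$. Then
\[
\Theta(S)\leq\tfrac12\e^{-It}\qquad\Longrightarrow\qquad\V(t)\geq\frac{\e^{-2It}}{4\|\zeta\|_\infty^2}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon\leq h_0\leq1+\epsilon$. Use \eqref{chain} with $w=\zeta^2$ and a function $F$ equal to $\log$ on $[\epsilon,1+\epsilon]$. In the second case, the two terms of the right-hand side without $\xi$ add up to $\int F(h)Tw\,d\Theta=0$. Hence, with $Y=\nabla_x\zeta$ in the first case and $Y=-\xi\nabla_v\zeta$ in the second,
\[
\frac d{dt}\int\zeta^2\log h\,d\Theta=2\br{\zeta\nabla_v\log h,Y}+\xi\|\zeta\nabla_v\log h\|^2\geq-\frac{\|Y\|^2}\xi=-I .
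\]
The integrated inequality extends by approximation to $h_0=\mathbf 1_S+\epsilon$. By Jensen's inequality, and letting $\epsilon\to0$, we get $\br{\zeta^2,P_t\mathbf 1_S}\geq\e^{-It}$. Therefore
\[
\e^{-It}-\Theta(S)\leq\br{\zeta^2,P_t\mathbf 1_S-\Theta(S)}\leq\|\zeta\|_\infty\V(t)^{1/2}.\qedhere
\]
\end{proof}

It is now enough to find, for every large real $n$, an admissible $\zeta$ satisfying
\begin{align}
&I\leq Cn^{-2},&&\Theta(S)\leq Cn^{-p},&&\|\zeta\|_\infty^2\leq Cn^p,\label{Z1}\\
\text{or}\qquad&I\leq Cn^{2\alpha-2},&&\Theta(S)\leq C\e^{-n^\alpha/2},&&\|\zeta\|_\infty^2\leq\e^{Cn^\alpha},\label{Z2}
\end{align}
where $p$ or $\alpha$ is the parameter of the heavier tail. Indeed, \eqref{Z1} with $t=n^2$ gives $\V(t)\geq ct^{-p/2}$, and \eqref{Z2} with $t=\epsilon n^{2-\alpha}$ and $\epsilon$ small gives $\V(t)\geq\exp(-Ct^{\alpha/(2-\alpha)})$. Fix $k\in C_c^\infty((1,2))$ with $0\leq k\leq1$ and $k=1$ on $[5/4,7/4]$.

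\subsubsection*{The tail of $\mu$ is at least as heavy as that of $\gamma$}
Take $\zeta$ proportional to $\e^{\phi/2}k(|x|/n)$. The latter function has squared norm $cn^d$. Hence $I\leq C(n^{-2}+\sup_{|x|\geq n}|\nabla\phi|^2)$, $\Theta(S)\leq\mu(|x|\geq n)$ and $\|\zeta\|_\infty^2\leq Cn^{-d}\sup_{|x|\leq2n}\e^{\phi}$. These bounds give \eqref{Z1} or \eqref{Z2}, in any dimension.

\subsubsection*{The tail of $\gamma$ is heavier and $\psi=\br{v}^\delta$}
Here $\delta<1$ and $\phi=\br{x}^\alpha$. Set $E=n^\delta$, and take $\zeta$ proportional to $\e^{H/2}k(H/E)$, so that $T\zeta=0$. For large $n$, $k(H/E)=1$ on $\{\phi\leq E/8\}\times\{11E/8\leq\psi\leq13E/8\}$, a set of Lebesgue measure at least $cE^{d/\alpha}n^d$. On $S$ we have $|x|\leq CE^{1/\alpha}$ and $|v|\leq Cn$. Since $d+2\delta-2>0$,
\[
I\leq Cn^{-d}\int_{|v|\leq Cn}\br{v}^{2\delta-2}\,dv\leq Cn^{2\delta-2}.
\]
Moreover $\Theta(S)\leq\e^{-E/2}\iint\e^{-H/2}\,dx\,dv$ and $\|\zeta\|_\infty^2\leq C\e^{2E}$. This is \eqref{Z2} with parameter $\delta$.

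\subsubsection*{The tail of $\gamma$ is heavier and $\psi=(d+q)\log\br{v}$}
Here $\e^{\phi(x)}|x|^{-d-q}\to\infty$ as $|x|\to\infty$. Both energies are radial, so the angular momentum $\ell=(|x|^2|v|^2-(x\cdot v)^2)^{1/2}$ is conserved by the Hamiltonian flow. Take $\zeta$ proportional to
\[
\zeta_0=k(\ell/n)\,\theta\!\left(\frac{\e^H}{An^{d+q}}\right).
\]
We fix $A$ so large that $\zeta_0=1$ on $\{1\leq|x|\leq2,\ |v|\leq2n,\ 5/4\leq\ell/n\leq7/4\}$ for all $n\geq1$. As $d\geq2$, this set has $\Theta$-measure at least $cn^{-q}$.

On $S$ we have $|x||v|\geq n$ and $\e^{\phi(x)}|v|^{d+q}\leq Cn^{d+q}$. Thus $\e^{\phi(x)}\leq C|x|^{d+q}$, which forces $|x|\leq C$ and then $cn\leq|v|\leq Cn$. It follows that $\Theta(S)\leq Cn^{-q}$. Since $|\nabla_v\ell|\leq|x|$ and $|\nabla\psi|\leq C/|v|$, we also have $|\nabla_v\zeta_0|\leq C/n$. This gives \eqref{Z1} with parameter $q$.\qed

\subsection{Proof of Proposition~\ref{prop:ex}}
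(a) Take a smooth even $\phi$ with $\phi'\geq1$ on $[1,\infty)$ such that, for all integers $n\geq2$,
\[
\phi'=n\ \text{ on }[n,n+1/n],\qquad\phi(n+1)\leq\phi(n)+3 .
\]
Assumption~\ref{C} holds. Let $k\in C_c^\infty((0,1))$ have integral $1$, and set $k_n(x)=k(n(x-n))$ and
\[
g_n(x)=\int_{-\infty}^x\partial_x^\star k_n=\int_{-\infty}^x(-k_n'+nk_n).
\]
Then $g_n=0$ on $(-\infty,n]$ and $g_n=1$ on $[n+1/n,\infty)$. Consequently,
\[
\Var_\mu(g_n)\geq\mu(g_n=0)\,\mu(g_n=1)\geq c\,\e^{-\phi(n)},\qquad\text{whereas}\qquad\|k_n\|^2\leq Cn^{-1}\e^{-\phi(n)} .
\]
Since $\br{g_n',Z}=\br{k_n,\partial_xZ}$, we have $\|\nabla_{t,x}g_n\|_{\rH^{-1}(\U\otimes\mu)}\leq\|k_n\|$. Thus Assumption~\ref{A} fails.

Theorems~\ref{thm:radial} and~\ref{thm:nec} give $c_\phi>0$. If Assumption~\ref{B} held, $u=\Lop^{-1}(g_n-\int g_n\,d\mu)$ would satisfy $\Var_\mu(g_n)=\br{k_n,u''}\leq C\|k_n\|\Var_\mu(g_n)^{1/2}$ by \eqref{ubounds}. This is false for large $n$.

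(b) Let $I_n=[n,n+\e^{-n}]$ for integers $n\geq1$, and $\phi=\br{x}+W+\text{const}$. Here $W$ is smooth, vanishes outside $\bigcup_nI_n$, satisfies $0\leq W\leq n$ on $I_n$, and equals $n$ on the middle third of $I_n$. For $x>0$,
\[
\mu([x,\infty))\leq C\e^{-x},\qquad\int_0^x\e^\phi\leq C\e^x+C\sum_{n\leq x}\e^n\leq C\e^x .
\]
The product of these quantities is bounded, and the same holds on the negative half-line. This is Muckenhoupt's criterion~\cite{Muck}, so $c_\phi>0$.

Let $z_n(x)$ be smooth and nondecreasing, going from $0$ to $1$ within the middle third of $I_n$. Then $z_n\in\Dom(\A)$, $\Var_\mu(z_n)\geq c\,\e^{-n}$ and $\int z_n'\,d\mu\leq C\e^{-2n}$. By \eqref{mass} and Gaussian integration by parts, $\br{\A h,z_n}=\br{h,vz_n'}$. Since $0\leq P_tz_n\leq1$,
\[
|\br{P_tz_n-z_n,z_n}|\leq Ct\,\e^{-2n}\leq Ct\,\e^{-n}\Var_\mu(z_n).
\]
The left-hand side is unchanged if $z_n$ is centred. Letting $n\to\infty$ shows that $P_t$ has norm $1$ on $\rL^2_0(\Theta)$.\qed

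\appendix
\section{Sufficient conditions for the Hessian estimate}\label{app}

Items (a) and (c) below are known~\cite{BFLS,CLW}, and are recalled for completeness.

\begin{proposition}\label{prop:B}
Assumption~\ref{B} holds in the following cases, where $\kappa,\ell,c\geq0$.
\begin{enumerate}
\item[(a)] If $\nabla^2\phi\geq-\kappa\,\mathrm{Id}$, with $R=1$ and $K=\kappa$.
\item[(b)] If $\phi=\phi_1+\phi_2$ for smooth functions with $\nabla^2\phi_1\geq-\kappa\,\mathrm{Id}$ and $|\nabla\phi_2|\leq\ell$, with $R=3$ and $K=2(\kappa+\ell^2)$.
\item[(c)] If $|\nabla^2\phi|^2\leq c^2(d+|\nabla\phi|^2)$ and $\Delta\phi\leq cd+\frac12|\nabla\phi|^2$, with $R=2$ and $K=2c(\sqrt d+2\sqrt{cd}+8c)$. In this case \eqref{Lphi} also holds.
\item[(d)] If $\phi$ is a sum of potentials of disjoint groups of variables, each satisfying Assumption~\ref{B} with constants $R$ and $K$, with the same constants.
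\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=\|\nabla^2u\|$, $Y=\|\Lop u\|$ and $G=\|\nabla u\|$. Bochner's identity reads
\[
X^2=Y^2-\br{\nabla u,\nabla^2\phi\,\nabla u},
\]
and gives (a). For (b), an integration by parts yields
\[
\br{\nabla u,\nabla^2\phi_2\,\nabla u}=\br{\nabla\phi_2\cdot\nabla u,\Lop u}-\br{\nabla^2u\,\nabla\phi_2,\nabla u}.
\]
Hence $X^2\leq Y^2+\kappa G^2+\ell G(X+Y)\leq\frac12X^2+\frac32Y^2+(\kappa+\ell^2)G^2$.

For (c), the identity $\|z\nabla\phi\|^2=\int(z^2\Delta\phi+2z\nabla z\cdot\nabla\phi)\,d\mu$ for $z\in C_c^\infty(\X)$ and Young's inequality give
\begin{equation}\label{hardy}
\|z\nabla\phi\|^2\leq4cd\|z\|^2+16\|\nabla z\|^2 .
\end{equation}
This proves \eqref{Lphi}. Applying \eqref{hardy} to the components of $\nabla u$, we get $X^2\leq Y^2+c\sqrt d\,G^2+cG(2\sqrt{cd}\,G+4X)$. We conclude with $4cGX\leq\frac12X^2+8c^2G^2$.

For (d), let $\nabla_i$ and $\Lop_i$ act on the $i$th group of variables. For $i\neq l$, one has $\|\nabla_i\nabla_lu\|^2=\br{\Lop_iu,\Lop_lu}\geq0$. Since $R\geq1$,
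\[
X^2\leq R\sum_i\|\Lop_iu\|^2+KG^2+\sum_{i\neq l}\br{\Lop_iu,\Lop_lu}\leq RY^2+KG^2 .\qedhere
\]
\end{proof}

\end{document}
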